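\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[Transonic shocks via streamline displacement]{Transonic shocks for 3-D axisymmetric Euler flows in cylinders via streamline displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Park and Ryu on the existence of axisymmetric transonic shocks with vorticity and swirl for the steady Euler system in a cylinder. Each streamline behind the shock is labelled by the point where it leaves the shock, and its displacement is taken as the unknown. The conservation of mass, entropy and angular momentum then holds identically. What remains is solved with one constant-coefficient elliptic problem with homogeneous boundary conditions and one application of the Schauder fixed point theorem. The proof covers every H\"older exponent in $(0,1)$, in place of $(\frac16,1)$.
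\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The velocity ${\bf u}$, density $\rho$ and pressure $p$ of a steady inviscid polytropic gas with adiabatic exponent $\gamma>1$ obey the Euler system
\begin{equation}\label{euler}
\Div(\rho{\bf u})=0,\qquad \Div(\rho{\bf u}\otimes{\bf u})+\nabla p=0,\qquad \Div(\rho{\bf u}B)=0,
\end{equation}
in which $B:=\frac12|{\bf u}|^2+\frac{\gamma p}{(\gamma-1)\rho}$ is the Bernoulli function. The entropy is $S:=p/\rho^\gamma$ and the sound speed is $c:=\sqrt{\gamma p/\rho}$.

\begin{definition}\label{def-shock}
Suppose that a $C^1$ surface $\Gamma$ separates a domain of $\mathbb R^3$ into open sets $\Omega^\pm$, and let ${\bf n}$ be its unit normal toward $\Omega^+$. A flow $U=({\bf u},\rho,p)$ with $\rho>0$, of class $C^1$ in $\Omega^\pm$ and continuous up to $\Gamma$ from each side, is a solution with a \emph{transonic shock} $\Gamma$ if:
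\begin{itemize}
\item[(i)] it solves \eqref{euler} in $\Omega^\pm$, with $|{\bf u}|>c$ in $\Omega^-$ and $|{\bf u}|<c$ in $\Omega^+$;
\item[(ii)] for every tangent vector $\boldsymbol\tau$ of $\Gamma$, its jumps across $\Gamma$ satisfy the Rankine-Hugoniot conditions
\begin{equation}\label{RH}
[{\bf u}\cdot\boldsymbol\tau]=[\rho{\bf u}\cdot{\bf n}]=[\rho({\bf u}\cdot{\bf n})^2+p]=[B]=0;
\end{equation}
\item[(iii)] ${\bf u}|_{\Omega^-}\cdot{\bf n}>{\bf u}|_{\Omega^+}\cdot{\bf n}>0$ on $\Gamma$.
\end{itemize}
\end{definition}
Such a flow satisfies \eqref{euler} in the sense of distributions.

Write ${\bf x}=(x,y)\in\mathbb R\times\mathbb R^2$, let $(r,\theta)$ be the polar coordinates of $y$, and let ${\bf e}_x,{\bf e}_r,{\bf e}_\theta$ be the associated orthonormal frame. For ${\bf v}\in\mathbb R^3$, we denote its components in this frame by $v_x,v_r,v_\theta$, and its last two Cartesian components by ${\bf v}'\in\mathbb R^2$.

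\begin{definition}
A function is \emph{axisymmetric} if it does not depend on $\theta$, and a vector field ${\bf v}$ is axisymmetric if $v_x,v_r,v_\theta$ are. An $\mathbb R^2$-valued map $\xi$ is a \emph{radial field} if $\xi(\cdot,Ay)=A\xi(\cdot,y)$ for all orthogonal matrices $A$. Off the axis, this means that $\xi$ is an axisymmetric multiple of $y$.
\end{definition}

Transonic shocks in straight ducts were constructed in \cite{CF} for potential flow, and in \cite{Chen,CY} for the 3-D Euler system with the exit pressure given up to a constant. Park and Ryu \cite{PR} proved the existence of axisymmetric transonic shocks with swirl in a cylinder when the radial velocity vanishes at the exit. Their proof rests on a Helmholtz decomposition, as in \cite{BW}. It couples two elliptic problems to a transport problem through three nested fixed point arguments, and the inner two need uniqueness proofs. Axisymmetric shocks with prescribed exit pressure are treated in \cite{FG,FGXZ,YP,WXX}.

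The purpose of this paper is to give a simpler proof of the theorem of \cite{PR}. We parametrize the subsonic region by the meridional streamlines, and label each of them by its starting point on the shock. The entropy, the angular momentum and the mass flux are then explicit functions of the label, and the displacement of the streamlines vanishes on the shock and on the wall. Only the radial momentum equation and one equation for the slope of the shock are left. We need no transport estimate, no decomposition of the incoming flow and no extension across the free boundary. All estimates are made in Cartesian coordinates, so no singular coefficient appears on the axis.

Several ingredients come from earlier work. Chen, Chen and Feldman \cite{CCF} reduced the 2-D shock problem, in Lagrangian mass coordinates, to one elliptic equation for the position of the streamlines. Weng, Xie and Xin \cite{WXX} introduced a modified Lagrangian transformation that is invertible on the axis; see also \cite{FG}. The removal of the axis singularity by passing to a Cartesian vector field appears in \cite{BW,YP}. Steady flows are constructed by deforming a reference flow with a diffeomorphism in \cite{CDG}. Our linear estimate is a variant, for a domain with edges, of the intermediate Schauder estimates of \cite{GH}, and we prove it below. The contribution here is the choice of labels on the shock and the resulting short argument.

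Section \ref{sec-main} states the problem and Theorem \ref{main}. Section \ref{sec-reform} reduces the problem to two equations on a fixed cylinder, whose solvability is Theorem \ref{thm-red}. We prove Theorem \ref{thm-red} in Section \ref{sec-proof} and deduce Theorem \ref{main} in Section \ref{sec-final}.

\section{Problem and Main Result}\label{sec-main}
Let $D$ be the open unit disc of $\mathbb R^2$ and $\mathcal N:=(-1,1)\times D$. The exit and the wall of $\mathcal N$ are $\Gamma_{\rm ex}:=\{1\}\times\overline D$ and $\Gamma_{\rm w}:=[-1,1]\times\partial D$. For $f:\overline D\to(-\frac14,\frac14)$, put
\[
\mathfrak S_f:=\mathcal N\cap\{x=f(y)\},\quad \mathcal N_f^+:=\mathcal N\cap\{x>f(y)\},\quad \Gamma_{{\rm w},f}^+:=\Gamma_{\rm w}\cap\partial\mathcal N_f^+.
\]

Fix a supersonic state $U_0^-=(u_0^-{\bf e}_x,\rho_0^-,p_0^-)$ with $u_0^-,\rho_0^-,p_0^->0$. Let $B_0$ be its Bernoulli function and $j_0:=\rho_0^-u_0^-$. The state $U_0^+=(u_0^+{\bf e}_x,\rho_0^+,p_0^+)$ behind a normal shock is given by
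\[
u_0^+:=\frac{2(\gamma-1)B_0}{(\gamma+1)u_0^-},\qquad \rho_0^+:=\frac{j_0}{u_0^+},\qquad p_0^+:=p_0^-+j_0(u_0^--u_0^+).
\]
It has the same Bernoulli function $B_0$. Any state with $B=B_0$ has $c^2-|{\bf u}|^2=\frac{\gamma+1}2(u_0^-u_0^+-|{\bf u}|^2)$. Hence the sound speed $c_0^+$ of $U_0^+$ satisfies
\begin{equation}\label{background}
u_0^+<u_0^-\quad\text{and}\quad u_0^+<c_0^+.
\end{equation}
We write $S_0^+$ for the entropy of $U_0^+$.

The usual $C^{m,\alpha}(\overline\Omega)$ norm is denoted by $\|\cdot\|_{m,\alpha,\Omega}$. For a closed set $\Gamma\subset\partial\Omega$, let $\delta_P:={\rm dist}(P,\Gamma)$ and $\delta_{P,P'}:=\min(\delta_P,\delta_{P'})$. The weighted norms, which are those of \cite{PR}, are
\[
\begin{split}
\|v\|_{m,\alpha,\Omega}^{(k,\Gamma)}:={}&\sum_{|\nu|\le m}\sup_{P\in\Omega}\delta_P^{\max(|\nu|+k,0)}|\partial^\nu v(P)|\\
&+\max_{|\nu|=m}\sup_{P\ne P'}\delta_{P,P'}^{\max(m+\alpha+k,0)}\frac{|\partial^\nu v(P)-\partial^\nu v(P')|}{|P-P'|^\alpha}.
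\end{split}
\]

\begin{problem}\label{prob}
Let $U^-=({\bf u}^-,\rho^-,p^-)$ be an axisymmetric supersonic solution of \eqref{euler} in $\mathcal N$ with $B=B_0$, and with $u_r^-=0$ on $\Gamma_{\rm w}$. Find an axisymmetric $f:\overline D\to(-\frac14,\frac14)$ and an axisymmetric solution $U=({\bf u},\rho,p)$ of \eqref{euler} in $\mathcal N_f^+$ such that:
\begin{itemize}
\item[(a)] $\rho>0$, $u_x>u_0^+/2$ and $|{\bf u}|<c$ in $\overline{\mathcal N_f^+}$;
\item[(b)] $u_r=0$ on $\Gamma_{{\rm w},f}^+\cup\Gamma_{\rm ex}$;
\item[(c)] $U^-$ and $U$ satisfy \eqref{RH} on $\mathfrak S_f$;
\item[(d)] $B=B_0$ in $\overline{\mathcal N_f^+}$.
\end{itemize}
\end{problem}

For $\alpha\in(\frac16,1)$, the following result is \cite[Theorem 2.1]{PR}.

\begin{theorem}\label{main}
For every $\alpha\in(0,1)$ there are $\sigma_1,C>0$, depending only on $(U_0^\pm,\gamma,\alpha)$, with the following property. If
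\[
\sigma:=\|U^--U_0^-\|_{1,\alpha,\mathcal N}\le\sigma_1,
\]
then Problem \ref{prob} has a solution $(f,U)$ with
\begin{equation}\label{main-est}
\|f\|_{2,\alpha,D}^{(-1-\alpha,\partial D)}+\|U-U_0^+\|_{1,\alpha,\mathcal N_f^+}^{(-\alpha,\Gamma_{{\rm w},f}^+)}\le C\sigma.
\end{equation}
The flow equal to $U^-$ for $x<f(y)$ and to $U$ for $x>f(y)$ has a transonic shock $\mathfrak S_f$ in the sense of Definition \ref{def-shock}.
\end{theorem}

Problem \ref{prob} does not fix the position of the shock, since the normal shock can be translated. We normalize it by $f(0)=0$, whereas the construction in \cite{PR} fixes the value of a potential at the exit. From now on, all constants depend only on $(U_0^\pm,\gamma,\alpha)$.

\section{Reformulation of Problem \ref{prob} via streamline displacement}\label{sec-reform}
Let $Q:=(0,1)\times D$, with points $(z,y)$, and let $\delta:=1-|y|$. For $m=0,1,2$, let $X_m$ be the space of functions in $C^m(Q)$ for which
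\[
\|v\|_{X_m}:=\|v\|_{m,\alpha,Q}^{(1-m-\alpha,\{r=1\})}
\]
is finite. Functions of $y$ alone are also regarded as functions on $Q$.

We call $(f,\xi)$ \emph{admissible} if $f=f(y)\in X_2$ is axisymmetric with $f(0)=0$, and $\xi\in X_2$ is a radial field with
\begin{equation}\label{BC}
\xi=0\quad\text{on }\{z=0\}\cup\{r=1\},\qquad \partial_z\xi=0\quad\text{on }\{z=1\}.
\end{equation}
We always assume that $\sigma$ and $\|(f,\xi)\|_{X_2}$ are at most a small constant $\varepsilon_0$. All quantities defined below are then uniformly close to their background values.

\smallskip
(i) \emph{The streamlines.} Define
\[
\Phi(z,y):=\bigl(z+(1-z)f(y),\ y+\xi(z,y)\bigr),\qquad J:=\det D\Phi.
\]
Since $\xi$ is radial, the divergence theorem on discs gives
\begin{equation}\label{lambda}
y+\xi=\lambda y,\qquad \lambda(z,y):=1+\int_0^1t\,(\Div_y\xi)(z,ty)\,dt.
\end{equation}
We have $|D\Phi-I|\le\frac12$ on the convex set $\overline Q$, so $\Phi$ is bi-Lipschitz. By \eqref{BC} and \eqref{lambda}, it maps the faces $\{z=0\}$, $\{r=1\}$, $\{z=1\}$ onto $\overline{\mathfrak S_f}$, $\Gamma^+_{{\rm w},f}$, $\Gamma_{\rm ex}$. The bounded open set $\Phi(Q)$ therefore has boundary $\partial\mathcal N_f^+$, and so equals $\mathcal N_f^+$. Thus $\Phi:Q\to\mathcal N_f^+$ is a $C^2$ diffeomorphism, and it preserves $\theta$.

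\smallskip
(ii) \emph{The state behind the shock.} Let ${\bf N}:=(1,-\nabla f)$ and ${\bf n}:={\bf N}/|{\bf N}|$. Split ${\bf u}^-={\bf q}^-+{\bf w}^-$ with ${\bf w}^-:=u_\theta^-{\bf e}_\theta$. Below, upstream quantities are evaluated at $(f(y),y)$, so they are functions of $y$. The classical oblique shock formulas \cite{CoF} read
\begin{equation}\label{oblique}
\begin{gathered}
a:={\bf u}^-\cdot{\bf n},\qquad b:=\frac{\gamma-1}{\gamma+1}\,a+\frac{2\gamma p^-}{(\gamma+1)\rho^-a},\qquad \beta:=\frac{a-b}{|{\bf N}|},\\
{\bf u}^s:={\bf u}^--\beta{\bf N},\qquad \rho^s:=\frac{\rho^-a}{b},\qquad p^s:=p^-+\rho^-a(a-b).
\end{gathered}
\end{equation}
The states $U^-$ and $U^s:=({\bf u}^s,\rho^s,p^s)$ satisfy \eqref{RH}. The first three conditions are immediate from ${\bf u}^s\cdot{\bf n}=b$, and the difference of the Bernoulli functions is
\[
(a-b)\Bigl(\frac{\gamma+1}{2(\gamma-1)}\,b-\frac a2-\frac{\gamma p^-}{(\gamma-1)\rho^-a}\Bigr)=0.
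\]
Put ${\bf q}^s:={\bf q}^--\beta{\bf N}$, so that ${\bf u}^s={\bf q}^s+{\bf w}^-$, and define
\[
j(y):=\rho^-{\bf u}^-\cdot{\bf N}=\rho^s{\bf q}^s\cdot{\bf N},\qquad S(y):=p^s/(\rho^s)^\gamma.
\]

\smallskip
(iii) \emph{The subsonic flow.} Consider Bernoulli's law as an equation for $\rho$:
\begin{equation}\label{bern}
\frac{|{\bf m}|^2}{2\rho^2}+\frac{|{\bf w}|^2}{2}+\frac{\gamma}{\gamma-1}S\rho^{\gamma-1}=B_0.
\end{equation}
It holds at $({\bf m},{\bf w},S,\rho)=(j_0{\bf e}_x,0,S_0^+,\rho_0^+)$. There the $\rho$-derivative of the left side is $((c_0^+)^2-(u_0^+)^2)/\rho_0^+$, which is positive by \eqref{background}. Near this point, \eqref{bern} is therefore equivalent to $\rho=H({\bf m},{\bf w},S)$ for a smooth function $H$. Define on $Q$
\begin{equation}\label{flow}
{\bf m}:=\frac jJ\,\partial_z\Phi,\quad {\bf w}:=\frac{{\bf w}^-}{\lambda},\quad \rho:=H({\bf m},{\bf w},S),\quad {\bf u}:=\frac{\bf m}\rho+{\bf w},\quad p:=S\rho^\gamma.
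\end{equation}
We identify $U=({\bf u},\rho,p)$ with the axisymmetric $C^1$ flow $U\circ\Phi^{-1}$ in $\mathcal N_f^+$. The gradient in the physical variables is $\nabla_{\bf x}=(D\Phi)^{-T}\nabla_{(z,y)}$, and the defect in the momentum equation is
\[
{\bf E}:=\rho({\bf u}\cdot\nabla_{\bf x}){\bf u}+\nabla_{\bf x}p.
\]

The reformulated problem is to find an admissible pair with
\begin{align}
{\bf E}'&=0&&\text{in }Q,\label{eq1}\\
\beta\nabla f&=\frac{u_x^s}{1-f}\,\partial_z\xi(0,\cdot)-({\bf q}^-)'&&\text{in }D.\label{eq2}
\end{align}
Since $\partial_z\Phi=(1-f,\partial_z\xi)$ and ${\bf q}^s=(u_x^s,({\bf q}^-)'+\beta\nabla f)$, equation \eqref{eq2} says that the streamlines leave the shock in the direction of ${\bf q}^s$.

\begin{lemma}\label{lem-red}
For every admissible pair, ${\bf E}'$ is a radial field, and $U$ has properties {\rm(b)} and {\rm(d)} of Problem \ref{prob}. If \eqref{eq1} holds, then $U$ solves \eqref{euler} in $\mathcal N_f^+$. If \eqref{eq2} holds, then $U=U^s$ on $\mathfrak S_f$.
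\end{lemma}

\begin{proof}
Property (b) holds because $\partial_z\xi=0$ on $\{r=1\}\cup\{z=1\}$. Property (d) follows from \eqref{bern} and ${\bf m}\cdot{\bf w}=0$. For $\eta\in C_c^\infty(\mathcal N_f^+)$,
\[
\int_{\mathcal N_f^+}{\bf m}\cdot\nabla_{\bf x}\eta\,d{\bf x}=\int_Qj(y)\,\partial_z(\eta\circ\Phi)\,dz\,dy=0.
\]
The axisymmetric azimuthal field $\rho{\bf w}$ is also divergence free. Hence $\Div_{\bf x}(\rho{\bf u})=0$, and so $\Div_{\bf x}(\rho{\bf u}B)=0$.

On axisymmetric functions, $\rho{\bf u}\cdot\nabla_{\bf x}$ acts as $(j/J)\partial_z$. The entropy $S$ and the angular momentum $\Lambda:=\lambda|y|u_\theta=|y|u_\theta^-$ do not depend on $z$. Therefore
\[
{\bf E}\cdot{\bf u}=\rho{\bf u}\cdot\nabla_{\bf x}B-\frac{\rho^\gamma}{\gamma-1}{\bf u}\cdot\nabla_{\bf x}S=0,\qquad \lambda|y|E_\theta=\rho{\bf u}\cdot\nabla_{\bf x}\Lambda=0.
\]
As ${\bf E}$ is axisymmetric, the second identity shows that ${\bf E}'$ is a radial field. As $u_x>0$, the first shows that \eqref{eq1} implies ${\bf E}=0$, which completes \eqref{euler}.

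On $\{z=0\}$ we have $\xi=0$. Hence ${\bf w}={\bf w}^-$ and $J=1-f-\nabla f\cdot\partial_z\xi=\partial_z\Phi\cdot{\bf N}$ there, so ${\bf m}\cdot{\bf N}=j=\rho^s{\bf q}^s\cdot{\bf N}$. If \eqref{eq2} holds, then ${\bf m}$ and ${\bf q}^s$ are parallel, and thus ${\bf m}=\rho^s{\bf q}^s$. Now $\rho^s$ is a root of \eqref{bern} close to $\rho_0^+$, so $\rho=\rho^s$. This gives $U=U^s$.
\end{proof}

\begin{theorem}\label{thm-red}
There are $\sigma_2>0$ and $M\ge1$ such that, for $\sigma\le\sigma_2$, the system \eqref{eq1}--\eqref{eq2} has an admissible solution with $\|(f,\xi)\|_{X_2}\le M\sigma$.
\end{theorem}

\section{Proof of Theorem \ref{thm-red}}\label{sec-proof}
In Section \ref{sec-set} we find the principal part of \eqref{eq1}, and in Section \ref{sec-lin} we invert it. Section \ref{sec-fix} contains the fixed point argument.

\subsection{Iteration set}\label{sec-set}
For $\sigma\le\varepsilon\le\varepsilon_0$, let
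\[
\mathcal I(\varepsilon):=\{(f,\xi)\text{ admissible}:\ \|(f,\xi)\|_{X_2}\le\varepsilon\}.
\]
For $m=1,2$, the norm $\|v\|_{X_m}$ is equivalent to $\sup|v|+\|Dv\|_{X_{m-1}}$. We need three more facts about these norms.

\begin{lemma}\label{lem-calc}
\begin{itemize}
\item[(i)] The inclusions $C^{1,\alpha}(\overline Q)\subset X_1\subset C^{0,\alpha}(\overline Q)$ are continuous, and $\|vF\|_{X_0}\le C\|v\|_{0,\alpha,Q}\|F\|_{X_0}$. In particular, $\|v_1v_2\|_{X_1}\le C\|v_1\|_{X_1}\|v_2\|_{X_1}$.
\item[(ii)] If $G$ is smooth near $0\in\mathbb R^k$ and $\|v\|_{X_1}$ is small, then
\[
\|G(v)-G(0)-DG(0)v\|_{X_1}\le C_G\|v\|_{X_1}^2.
\]
\item[(iii)] The function $\lambda$ in \eqref{lambda} satisfies $\|\lambda-1\|_{X_1}\le C\|\xi\|_{X_2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first inclusion and the product estimate follow from the definitions and $\delta\le1$. For the second inclusion, suppose $|Dv|\le\delta^{\alpha-1}$ and take two points at distance $h<1$. Move each of them radially from $(z,y)$ to $(z,(1-h)y)$, and join the new points by a segment, on which $\delta\ge h$. Along this path $v$ changes by at most $2\int_0^ht^{\alpha-1}dt+h^\alpha=Ch^\alpha$.

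(ii) The gradient of the function in question is $(DG(v)-DG(0))Dv$, and the first factor has $C^{0,\alpha}$ norm at most $C_G\|v\|_{X_1}$. Apply (i).

(iii) For $0\le t\le 1$, the map $(z,y)\mapsto(z,ty)$ does not increase distances and does not decrease $\delta$. Composition with it therefore does not increase the $X_1$ norm.
\end{proof}

Write $O(t)$ for any function whose $X_1$ norm is at most $Ct$, and set
\[
\tau:=\sigma+\varepsilon^2,\qquad \kappa:=\frac{(c_0^+)^2}{(c_0^+)^2-(u_0^+)^2}>0,\qquad \mathcal L:=\partial_z^2+\kappa\Delta_y.
\]

\begin{lemma}\label{lem-exp}
For $(f,\xi)\in\mathcal I(\varepsilon)$, we have
\begin{gather}
\beta=u_0^--u_0^++O(\tau),\qquad u_x^s=u_0^++O(\tau),\qquad ({\bf q}^-)'=O(\sigma),\label{exp1}\\
U=U_0^++O(\varepsilon),\qquad (D\Phi)^{-1}=I+O(\varepsilon),\label{exp2}\\
\|{\bf E}'-j_0u_0^+\mathcal L\xi\|_{X_0}\le C\tau.\label{exp3}
\end{gather}
\end{lemma}

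\begin{proof}
Every expansion below is an application of Lemma \ref{lem-calc}.

{\bf 1.} (The shock) Let $R$ be the reflection in a plane containing the axis. Then ${\bf w}^-({\bf x})=\frac12\bigl({\bf u}^-({\bf x})-R{\bf u}^-(R{\bf x})\bigr)$ in $\mathcal N$, so $\|{\bf w}^-\|_{1,\alpha,\mathcal N}\le C\sigma$. Since $f$ is bounded in $C^{1,\alpha}$, evaluation at $(f(y),y)$ gives
\[
U^-=U_0^-+O(\sigma),\qquad {\bf w}^-=O(\sigma),\qquad ({\bf q}^-)'=O(\sigma).
\]
As $\nabla f=O(\varepsilon)$, we get $|{\bf N}|=1+O(\varepsilon^2)$ and ${\bf u}^-\cdot{\bf N}=u_0^-+O(\sigma)$, whence $a=u_0^-+O(\tau)$. Now $b,\rho^s,p^s$ are smooth functions of $(a,\rho^-,p^-)$, with background values $u_0^+,\rho_0^+,p_0^+$. This proves \eqref{exp1}, and also
\[
j=j_0+O(\sigma),\qquad S=S_0^++O(\tau).
\]

{\bf 2.} (The interior) We have $D\Phi=I+O(\varepsilon)$, so the same holds for its inverse, and
\[
J=1+{\rm tr}(D\Phi-I)+O(\varepsilon^2)=1-f+\Div_y\xi+O(\varepsilon^2).
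\]
Since $\partial_z\Phi=(1-f,\partial_z\xi)$, the terms linear in $f$ cancel in \eqref{flow}:
\[
{\bf m}=j_0\bigl(1-\Div_y\xi,\ \partial_z\xi\bigr)+O(\tau),\qquad {\bf w}=O(\sigma).
\]
Differentiating \eqref{bern} at the background state gives $D_{\bf m}H=-\kappa u_0^+(c_0^+)^{-2}{\bf e}_x$. Therefore
\[
\begin{gathered}
\rho=\rho_0^++\frac{\kappa j_0u_0^+}{(c_0^+)^2}\Div_y\xi+O(\tau),\\
p=p_0^++\kappa j_0u_0^+\Div_y\xi+O(\tau),\qquad {\bf u}'=u_0^+\partial_z\xi+O(\tau).
\end{gathered}
\]
As $\tau\le2\varepsilon$, \eqref{exp2} follows.

{\bf 3.} (The momentum equation) By \eqref{exp2}, the difference ${\bf E}'-(j_0\partial_z{\bf u}'+\nabla_yp)$ is a sum of products of an $O(\varepsilon)$ function and a first derivative of $U$. Its $X_0$ norm is thus at most $C\varepsilon^2$. By Step 2, $j_0\partial_z{\bf u}'+\nabla_yp$ differs from
\[
j_0u_0^+\bigl(\partial_z^2\xi+\kappa\nabla_y\Div_y\xi\bigr)
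\]
by at most $C\tau$ in $X_0$. A radial field is curl free in $y$, so $\nabla_y\Div_y\xi=\Delta_y\xi$. This proves \eqref{exp3}.
\end{proof}

\subsection{Linear boundary value problem}\label{sec-lin}
We use two classical estimates. A rescaling of $z$ reduces both to the case of the Laplacian. Let $\Omega:=(-1,3)\times D$.
\begin{itemize}
\item[(E1)] (\cite[Theorems 8.17, 8.25 and Corollary 8.36]{GT}) If $v\in H^1(\Omega)$ vanishes on $\{r=1\}$ and $\mathcal Lv=\Div{\bf G}$ weakly, with ${\bf G}\in C^{0,\alpha}(\overline\Omega)$, then
\[
\|v\|_{1,\alpha,(0,2)\times D}\le C\bigl(\|v\|_{L^2(\Omega)}+\|{\bf G}\|_{0,\alpha,\Omega}\bigr).
\]
\item[(E2)] (\cite[Theorems 4.6, 4.11 and 4.12]{GT}) Let $V_s:=B_s(P)\cap\{z>0\}$, where $P\in\{z>0\}$. Suppose that $v\in C(\overline{V_s})$ vanishes on the possibly empty set $B_s(P)\cap\{z=0\}$, and that $\mathcal Lv=F\in C^{0,\alpha}(\overline{V_s})$ in distributions. Then, with $[\,\cdot\,]_{\alpha}$ the H\"older seminorm,
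\[
\sup_{V_{s/2}}|D^2v|+s^\alpha[D^2v]_{\alpha,V_{s/2}}\le C\Bigl(s^{-2}\sup_{V_s}|v|+\sup_{V_s}|F|+s^\alpha[F]_{\alpha,V_s}\Bigr).
\]
\end{itemize}

\begin{lemma}\label{lem-lin}
For each $F\in X_0$ there is exactly one $v\in X_2$ that solves $\mathcal Lv=F$ in $Q$ with the boundary conditions \eqref{BC}. Moreover, $\|v\|_{X_2}\le C\|F\|_{X_0}$.
\end{lemma}

\begin{proof}
Uniqueness follows by multiplying by $v$ and integrating by parts. For existence, assume $\|F\|_{X_0}=1$.

{\bf 1.} (Removal of the edges) Extend $F$ so that it is odd about $z=0$ and even about $z=1$. The extension is defined on $\Sigma:=(\mathbb R/4\mathbb Z)\times D$ and satisfies $|F|\le\delta^{\alpha-1}$. By Hardy's inequality, it is bounded in $H^{-1}(\Sigma)$. The Lax-Milgram theorem gives a unique $v\in H_0^1(\Sigma)$ with $\mathcal Lv=F$, and $\|v\|_{H^1}\le C$. By uniqueness, $v$ has the same two parities as $F$.

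{\bf 2.} ($C^{1,\alpha}$ estimate) Integration in cylindrical coordinates gives $\int_{\Omega\cap B_s}|F|\le Cs^{2+\alpha}$ for every ball $B_s$ of radius $s$. The field
\[
{\bf G}(P):=\frac1{4\pi}\int_\Omega\frac{P-Z}{|P-Z|^3}\,F(Z)\,dZ
\]
satisfies $\Div{\bf G}=F$ in $\Omega$. Summing over dyadic shells about $P$ shows that $|{\bf G}|\le C$. For $h=|P-P'|$, use the bound $C|\cdot|^{-2}$ for each of the two kernels on $B_{2h}(P)$, and the bound $Ch|P-Z|^{-3}$ for their difference elsewhere. This gives
\[
|{\bf G}(P)-{\bf G}(P')|\le C\sum_{k\le2}(2^kh)^\alpha+Ch\sum_{k\ge1}(2^kh)^{\alpha-1}\le Ch^\alpha.
\]
By (E1), $\|v\|_{1,\alpha,(0,2)\times D}\le C$. The parities of $v$ now yield \eqref{BC}.

{\bf 3.} (Second derivatives) Fix $P\in Q$, let $d:=\delta(P)$, and take $s=d/2$ in (E2). Then $V_s\subset(0,2)\times D$, and $|F|\le Cd^{\alpha-1}$ and $[F]_\alpha\le Cd^{-1}$ on $V_s$. Let $\ell$ be the first-order Taylor polynomial of $v$ at a point of $B_s(P)\cap\{z=0\}$, or at $P$ if this set is empty. Then $v-\ell$ vanishes on this set, and $|v-\ell|\le Cd^{1+\alpha}$ in $V_s$ by Step 2. Applying (E2) to $v-\ell$, we get
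\[
|D^2v|\le Cd^{\alpha-1}\quad\text{and}\quad [D^2v]_\alpha\le Cd^{-1}\qquad\text{on }V_{d/4}.
\]
Let $P'\in Q$ have $\delta(P')\ge d$. The quotient $d\,|D^2v(P)-D^2v(P')|/|P-P'|^\alpha$ is bounded by the second estimate if $|P-P'|<d/4$. Otherwise it is bounded by the first, applied at $P$ and at $P'$. Hence $\|v\|_{X_2}\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-red}}\label{sec-fix}
We argue in two steps.

{\bf 1.} (The iteration map) Given $(f,\xi)\in\mathcal I(\varepsilon)$, form ${\bf E}$, $\beta$, $u^s_x$ and ${\bf q}^-$ as in Section \ref{sec-reform}. Define $\mathcal J(f,\xi):=(\tilde f,\tilde\xi)$ by
\begin{equation}\label{iter}
\left\{
\begin{aligned}
&\mathcal L\tilde\xi=\mathcal L\xi-\frac{{\bf E}'}{j_0u_0^+}\quad\text{in }Q,\qquad \tilde\xi\text{ satisfies \eqref{BC}},\\
&\nabla\tilde f=\frac1\beta\Bigl(\frac{u_x^s}{1-f}\,\partial_z\tilde\xi(0,\cdot)-({\bf q}^-)'\Bigr)\quad\text{in }D,\qquad \tilde f(0)=0.
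\end{aligned}
\right.
\end{equation}
By \eqref{exp3} and Lemma \ref{lem-lin}, applied to each component, the first line has a unique solution in $X_2$, and $\|\tilde\xi\|_{X_2}\le C\tau$. Its right side is a radial field by Lemma \ref{lem-red}. So $A^{-1}\tilde\xi(z,Ay)$ is also a solution for every orthogonal $A$, and $\tilde\xi$ is a radial field.

The right side of the second line is then a radial field on $D$, and hence the gradient of a unique axisymmetric $\tilde f$ with $\tilde f(0)=0$. By \eqref{exp1} and $u_0^->u_0^+$, this right side is $O(\tau)$. Thus $(\tilde f,\tilde\xi)$ is admissible, and
\[
\|(\tilde f,\tilde\xi)\|_{X_2}\le C_1(\sigma+\varepsilon^2)
\]
with $C_1\ge1$ independent of $\sigma$ and $\varepsilon$. Choose
\[
M:=2C_1,\qquad \sigma_2:=\min\{M^{-2},\varepsilon_0/M\},\qquad \varepsilon:=M\sigma.
\]
For $\sigma\le\sigma_2$ we have $\varepsilon^2\le\sigma$, so $\mathcal J$ maps $\mathcal I(\varepsilon)$ into itself.

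{\bf 2.} (The fixed point) The set $\mathcal I(\varepsilon)$ is nonempty and convex. It is bounded in $C^{1,\alpha}(\overline Q)$, and in $C^{2,\alpha}(\overline Q\cap\{r\le r_0\})$ for each $r_0<1$. By the Arzel\`a-Ascoli theorem it is compact in $C^1(\overline Q)$, and $C^1$ convergence within it implies $C^2$ convergence on each $\overline Q\cap\{r\le r_0\}$.

Suppose that $(f_k,\xi_k)\to(f,\xi)$ in $\mathcal I(\varepsilon)$. Along any subsequence on which $\mathcal J(f_k,\xi_k)$ converges, every term of \eqref{iter} converges pointwise. By uniqueness for \eqref{iter}, the limit is $\mathcal J(f,\xi)$. Hence $\mathcal J$ is continuous in the $C^1$ topology, and the Schauder fixed point theorem \cite[Theorem 11.1]{GT} provides a fixed point. At a fixed point, \eqref{iter} is exactly \eqref{eq1}--\eqref{eq2}.\qed

\section{Proof of Theorem \ref{main}}\label{sec-final}
Take $(f,\xi)$ from Theorem \ref{thm-red} and define $U$ by \eqref{flow}. By Lemma \ref{lem-red}, $U$ solves \eqref{euler} in $\mathcal N_f^+$ and has properties (b), (c) and (d) of Problem \ref{prob}.

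The bound for $f$ in \eqref{main-est} is part of Theorem \ref{thm-red}. By \eqref{exp2} with $\varepsilon=M\sigma$ and Lemma \ref{lem-calc}(i),
\[
\sup_Q|U-U_0^+|+\|(D\Phi)^{-T}\nabla_{(z,y)}U\|_{X_0}\le C\sigma.
\]
The function in the second term is $\nabla_{\bf x}U$. The map $\Phi$ is bi-Lipschitz and sends $\{r=1\}$ onto $\Gamma^+_{{\rm w},f}$. It therefore changes distances between points, and distances to the wall, by a factor between $\frac12$ and $\frac32$. This gives the bound for $U$ in \eqref{main-est}.

Finally, take $\sigma_1\le\sigma_2$ small. Then \eqref{main-est} and \eqref{background} give $|f|<\frac14$ and property (a). The normal velocities $a$ and $b$ on the two sides of $\mathfrak S_f$ are within $C\sigma$ of $u_0^-$ and $u_0^+$, so $a>b>0$. Thus all the conditions of Definition \ref{def-shock} hold.\qed

\begin{thebibliography}{99}

\bibitem{BW}
{\sc M.~Bae and S.~Weng}, {\em 3-D axisymmetric subsonic flows with nonzero swirl for the compressible Euler--Poisson system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 35 (2018), pp.~161--186.

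\bibitem{CCF}
{\sc G.-Q. Chen, J.~Chen, and M.~Feldman}, {\em Transonic shocks and free boundary problems for the full Euler equations in infinite nozzles}, J. Math. Pures Appl., 88 (2007), pp.~191--218.

\bibitem{CF}
{\sc G.-Q. Chen and M.~Feldman}, {\em Multidimensional transonic shocks and free boundary problems for nonlinear equations of mixed type}, J. Amer. Math. Soc., 16 (2003), pp.~461--494.

\bibitem{Chen}
{\sc S.~Chen}, {\em Transonic shocks in 3-D compressible flow passing a duct with a general section for Euler systems}, Trans. Amer. Math. Soc., 360 (2008), pp.~5265--5289.

\bibitem{CY}
{\sc S.~Chen and H.~Yuan}, {\em Transonic shocks in compressible flow passing a duct for three-dimensional Euler systems}, Arch. Ration. Mech. Anal., 187 (2008), pp.~523--556.

\bibitem{CDG}
{\sc P.~Constantin, T.~D. Drivas, and D.~Ginsberg}, {\em Flexibility and rigidity in steady fluid motion}, arXiv:2007.09103.

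\bibitem{CoF}
{\sc R.~Courant and K.~O. Friedrichs}, {\em Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{FG}
{\sc B.~Fang and X.~Gao}, {\em On admissible positions of transonic shocks for steady Euler flows in a 3-D axisymmetric cylindrical nozzle}, arXiv:2009.11492.

\bibitem{FGXZ}
{\sc B.~Fang, X.~Gao, W.~Xiang, and Q.~Zhao}, {\em Transonic shock solutions for steady 3-D axisymmetric full Euler flows with large swirl velocity in a finite cylindrical nozzle}, arXiv:2407.09917.

\bibitem{GH}
{\sc D.~Gilbarg and L.~H\"ormander}, {\em Intermediate Schauder estimates}, Arch. Rational Mech. Anal., 74 (1980), pp.~297--318.

\bibitem{GT}
{\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{PR}
{\sc H.~Park and H.~Ryu}, {\em Transonic shocks for 3-D axisymmetric compressible inviscid flows in cylinders}, arXiv:1910.10607.

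\bibitem{YP}
{\sc Y.~Park}, {\em 3-D axisymmetric transonic shock solutions of the full Euler system in divergent nozzles}, arXiv:1908.04945.

\bibitem{WXX}
{\sc S.~Weng, C.~Xie, and Z.~Xin}, {\em Structural stability of the transonic shock problem in a divergent three dimensional axisymmetric perturbed nozzle}, arXiv:1908.01694.

\end{thebibliography}
\end{document}
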